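\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem*{condGP}{Condition~GP}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[theorem]
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\RS}{\mathfrak{R}}
\newcommand{\W}{\mathcal{W}_\Delta}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\tr}{\mathbf{t}}
\newcommand{\cp}{\mathrm{cp}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\II}{\mathcal{I}}

\begin{document}

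\title[Strong Asymptotics of Nuttall-Stahl Polynomials]{Strong Asymptotics of Nuttall-Stahl Polynomials -- A Short Scalar Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A.I.~Aptekarev and M.L.~Yattselev found the strong asymptotics, with error $\mathcal O(1/n)$, of the denominators and remainders of the diagonal Pad\'e approximants to functions with finitely many algebro-logarithmic branch points in generic position. We give a short proof of their theorem for the same contours, weights, and indices. It uses no matrix Riemann-Hilbert problems, singular integral equations, or theta functions. An involution reduces the analysis at both kinds of ends of the contour to one identity for the Bessel function $K_\nu$. The theorem then follows from Cramer's rule and the Cauchy-Pompeiu formula. The proof also shows how the error depends on the distance from the spurious poles and zeros to infinity.
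\end{abstract}

\maketitle

\section{Introduction}

Consider a germ $f$ holomorphic at infinity. For every $n$ one can find polynomials $p_n$ and $q_n\not\equiv0$ of degree at most $n$ such that
\begin{equation}
\label{linsys}
R_n(z):=q_n(z)f(z)-p_n(z)=\mathcal O\big(z^{-n-1}\big) \quad\text{as}\quad z\to\infty,
\end{equation}
because this linear system has more unknowns than equations. We take $q_n$ monic and of the least possible degree. The quotient $[n/n]_f:=p_n/q_n$ is the \emph{diagonal Pad\'e approximant} to $f$.

Suppose that $f$ continues to a multi-valued function outside a finite set. H.~Stahl \cite{St85,St85b,St97}, confirming a conjecture of J.~Nuttall, proved that $[n/n]_f$ converges to $f$ in capacity off the system of cuts $\Delta$ that has the least logarithmic capacity among those making $f$ single-valued. Spurious poles can prevent uniform convergence. To locate them one needs the strong asymptotics of the \emph{Nuttall-Stahl polynomials} $q_n$, which Nuttall \cite{Nut84} expected to be governed by a scalar boundary value problem on a two-sheeted Riemann surface.

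Scalar methods confirmed this in two situations. When the jump of $f$ has inverse square root singularities at all the ends of $\Delta$, one can use polynomial weights \cite{NutS77} or Nuttall's singular integral equation; see \cite{Nut90,IKS15} for an interval, \cite{Suet00} for disjoint arcs, and \cite{BY13} for three arcs with a common end. When $f$ is a product of powers, $q_n$ solves a differential equation and the Liouville-Green method applies \cite{Nut86,MFRS12}.

General Jacobi-type weights on generic contours were treated by Aptekarev and Yattselev \cite{AY15}. They apply the steepest descent method \cite{DZ93} to the matrix Riemann-Hilbert problem of \cite{FIK92}. This requires a global parametrix made of theta functions, a study of limits of special divisors in order to bound it, a Bessel parametrix at univalent ends, a modified Airy parametrix at trivalent ends, and the theory of small-norm problems on a contour with self-intersections. Later work on other contours and weights \cite{Y15,BaY19,BaY23} follows the same scheme, and we know of no other proof of the theorem in \cite{AY15}. (Local parametrices are unnecessary for the inverse square root weights of \cite{Y15}. For a way to avoid constructing them on an interval, see \cite{Pio19}.)

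The purpose of this note is to prove the theorem of \cite{AY15} by simpler means. There are three simplifications.
\begin{itemize}
\item[(i)] Since \eqref{linsys} always has a solution, an a priori estimate is all that is needed. We show that two determinants formed with $(q_n,R_n)$ are almost holomorphic on the sphere and therefore almost constant. No operator is inverted.
\item[(ii)] Near any end of $\Delta$, an involution splits the expected leading term into two parts. Each part is corrected by a single scalar function that is $1+\mathcal O(1/n)$ away from the end. One computation covers univalent and trivalent ends, and no matching factor has to be found.
\item[(iii)] The modulus of the Szeg\H{o} function is comparable to the product of the distances to its zeros, times a fixed function. This gives all the uniform bounds at once, without regard to special divisors.
\end{itemize}

Several ingredients are borrowed. Comparing $(q_n,R_n)$ with model functions through a determinant goes back to Bernstein, Szeg\H{o}, and Nuttall \cite{Nut90}. The use of outer and local approximations comes from the steepest descent method, and the map $T$ below is its lens-opening factor. Lemma~\ref{lem:ends} takes the place of the Bessel parametrix of \cite{KMVV04} and the Airy parametrix of \cite{DKMVZ99} (the Airy function and its derivative are expressible through $K_{1/3}$ and $K_{2/3}$), and square roots of the functions $\lambda$ in its proof appear in \cite{AY15}. Lemma~\ref{lem:glue} is the textbook solution of the first Cousin problem \cite[Ch.~I]{Hor}; for other uses of $\bar\partial$ in this subject see \cite{McLM06}. The construction of the Szeg\H{o} functions is classical in spirit \cite{Zver71,NutS77}, as is the use of their single-valued moduli \cite{Wid69}.

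Section~\ref{s:main} fixes the notation and states the theorem. The Szeg\H{o} functions are constructed and estimated in Section~\ref{s:szego}. Section~\ref{s:local} contains the local analysis, and Section~\ref{s:proof} completes the proof. No result of \cite{AY15} is used.

\section{Main Results}
\label{s:main}

Sections~\ref{ss:contour}--\ref{ss:bvp} describe the setting of \cite{AY15}. We write $a\asymp b$ when $a/b$ lies between two positive constants.

\subsection{Minimal Capacity Contours}
\label{ss:contour}

Let $\Delta$ be the minimal capacity contour of a function with finitely many branch points. Denote by $g_\Delta$ the Green function of the domain $D:=\overline\C\setminus\Delta$ with pole at infinity, and put
\[
h(z):=2\partial_zg_\Delta(z)=1/z+\cdots,\qquad z\in D.
\]
The structure of $\Delta$ is well known \cite{St85b}; see also \cite[Sec.~1]{Y15}. We have $\Delta=E\cup\bigcup\Delta_k$, where the $\Delta_k$ are finitely many disjoint open analytic arcs and $E$ is the set of their ends. The function $h^2$ is rational, the traces of $h$ on each arc satisfy $h^+=-h^-\neq0$, and $h^2$ has order $d_e-2$ at $e\in E$, where $d_e$ is the number of arcs ending at $e$. From the generic position assumption of \cite{AY15} we need only the following.

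\begin{condGP}
Every $e\in E$ is univalent ($d_e=1$) or trivalent ($d_e=3$).
\end{condGP}

The arcs are oriented so that the three arcs at a trivalent end all enter it or all leave it. The $+$ side of an arc is its left side.

\subsection{Cauchy-type Integrals}

Fix exponents $\alpha_e>-1$, $e\in E$, with $\alpha_e=0$ at the trivalent ends.

\begin{definition}
The class $\W$ consists of the weights $\rho$ with the following two properties. On an arc $\Delta_k$ with ends $a,b$,
\[
\rho(z)=w_k(z)(z-a)^{\alpha_a}(z-b)^{\alpha_b},
\]
where $w_k$ is holomorphic and zero-free near the closure of $\Delta_k$ and the powers are holomorphic across $\Delta_k$. Near each trivalent end, the continuations of $\rho$ from the three arcs add up to zero.
\end{definition}

From now on $q_n$ and $R_n$ are given by \eqref{linsys} with $f$ equal to
\[
\widehat\rho(z):=\frac1{2\pi i}\int_\Delta\frac{\rho(t)\,dt}{t-z},\qquad \rho\in\W.
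\]

We use two standard facts about the Cauchy integral $\widehat\phi$ of a density $\phi$ that is analytic on each open arc \cite[Secs.~4 and~8]{Gakhov}. It has continuous traces on the arcs, with $\widehat\phi^+-\widehat\phi^-=\phi$. If, for some $\mu<1$, the product $(t-e)^\mu\phi(t)$ is H\"older continuous up to $e$ on each arc ending at $e$, then
\begin{equation}
\label{cauchy}
\widehat\phi(z)=o\big(|z-e|^{-1}\big)\quad\text{as}\quad z\to e.
\end{equation}

\subsection{Riemann Surface}

Let $\RS$ be the Riemann surface of $w^2=\prod_{e\in E}(z-e)$, with projection $\pi$ and genus $g$, so that $\sharp E=2g+2$. As $w/h$ is rational, $w$ has a holomorphic branch $w(z)=z^{g+1}+\cdots$ in $\C\setminus\Delta$, and $w^+=-w^-$ on the arcs. The set $L:=\pi^{-1}(\Delta)$ divides $\RS$ into two copies $D^{(0)},D^{(1)}$ of $D$. We write $z^{(k)}$ for the point of $D^{(k)}$ over $z$, where $w(z^{(k)})=(-1)^kw(z)$, and orient $L$ so that $D^{(0)}$ is on its left. For a function $F$ on $\RS\setminus L$ we abbreviate
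\[
F(z):=F(z^{(0)}),\qquad F^*(z):=F(z^{(1)}).
\]

Let $\Phi$ be a branch of $\exp\int h\,dz$ in $D$, cut along some arcs if necessary, and extend it to the second sheet by $\Phi^*=1/\Phi$. We normalize it so that
\[
|\Phi|=\exp g_\Delta\quad\text{in } D,\qquad \Phi(z)=z/\cp(\Delta)+\mathcal O(1)\quad\text{as}\quad z\to\infty,
\]
where $\cp$ is the logarithmic capacity (in \cite{AY15} this is arranged by a rotation). The cuts play no role, since only $|\Phi|$, the germ of $\Phi$ at infinity, and single-valued products will occur. Note that $\log|\Phi|=\re\int h\,dz$ is harmonic on $\RS\setminus\pi^{-1}(\infty)$.

Finally, fix a smooth conformal metric on $\RS$ and, for an integral divisor, put
\[
\Pi\Big(\z,\sum\tr_j\Big):=\prod\dist(\z,\tr_j).
\]

\subsection{Auxiliary Boundary Value Problem}
\label{ss:bvp}

Let $\BB$ be the divisor formed by the trivalent ends and by the points $b^{(1)}$, where $b$ runs over the zeros of $h$ in $\C\setminus\Delta$, with multiplicity. If there are $p$ univalent and $p'$ trivalent ends, then $h^2$ has $p-2$ finite zeros. Hence $\deg\BB=p'+(p-2-p')/2=g$.

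Let $d\vec\Omega$ be a basis of holomorphic differentials on $\RS$ and $\vec\Omega$ the corresponding Abel map on divisors of degree zero. Fix a branch $\ell$ of $\log(\rho/h^+)$ continuous on each arc. By Jacobi's inversion theorem \cite[Sec.~III.6]{FK}, for each $n\geq0$ there is an integral divisor $\DD_n=\sum_{j=1}^g\tr_{n,j}$ such that, modulo periods,
\begin{equation}
\label{jip}
\vec\Omega(\DD_n-\BB)\equiv\vec c_\rho+n\,\vec\Omega\big(\infty^{(0)}-\infty^{(1)}\big),\qquad \vec c_\rho:=\frac1{2\pi i}\oint_L(\ell\circ\pi)\,d\vec\Omega.
\end{equation}
This is the inversion problem of \cite{AY15}, where the vector multiplying $n$ is written in terms of the periods of $h\,dz$ by Riemann's bilinear relations. If there are several solutions, we fix any one of them.

\begin{definition}
For $0<\varepsilon\leq1$, let $\N_\varepsilon$ be the set of $n\geq1$ such that $\DD_n$ contains no point $z^{(0)}$, and $\DD_{n-1}$ no point $z^{(1)}$, with $1/\varepsilon<|z|\leq\infty$.
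\end{definition}

Larger values of $\varepsilon$ would only give subsets of $\N_1$. Let $\kappa_e:=\alpha_e+1-d_e/2$ be the order of $\rho/h^+$ at $e$, and set
\[
\sigma(z^{(k)}):=\prod_{e\in E}\min\{1,|z-e|\}^{-(-1)^k\kappa_e/2}.
\]
We consider functions $\Psi$ meromorphic in $\RS\setminus L$ whose traces on $L\setminus E$ are continuous and satisfy
\begin{equation}
\label{bvp}
\Psi^-=(\rho/h^+)\Psi^+.
\end{equation}
Such a function is said to \emph{have divisor} $\sum m(\tr)\tr$ if $|\Psi(\z)|\asymp\sigma(\z)\,\dist(\z,\tr)^{m(\tr)}$ near every $\tr\in\RS$. Away from $E$ this is the usual notion. At $e\in E$ it prescribes the growth of $\Psi$, since $\dist(\z,e)\asymp|z-e|^{1/2}$.

\begin{proposition}
\label{prop:Sn}
For each $n\geq0$, problem \eqref{bvp} has a solution $\Psi_n=:S_n\Phi^n$ with divisor
\[
\DD_n-\BB-n\infty^{(0)}+n\infty^{(1)},
\]
and it is unique up to a constant factor. There are numbers $c_n>0$ such that
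\begin{equation}
\label{twosided}
|S_n(\z)|\asymp c_n\,\sigma(\z)\,\frac{\Pi(\z,\DD_n)}{\Pi(\z,\BB)}
\end{equation}
uniformly in $\z\in\RS\setminus L$ and in $n$.
\end{proposition}

The jump, the zeros and poles, and the endpoint behavior required here are the properties that define the \emph{Szeg\H{o} functions} $S_n$ in \cite{AY15}.

\subsection{Main Theorem}

For $n\in\N_\varepsilon$ the values $S_n(\infty)$ and $S_{n-1}^*(\infty)$ are finite and non-zero, so we may define
\[
\gamma_n:=\frac{\cp(\Delta)^n}{S_n(\infty)},\qquad \gamma_n^*:=\frac{\cp(\Delta)^{n+1}}{S_{n-1}^*(\infty)}.
\]

\begin{theorem}
\label{thm}
Let $\Delta$ satisfy Condition~GP, let $\rho\in\W$, and let $Z_0\subset D$ and $Z_1\subset\Delta\setminus E$ be compact. There is a constant $C$, independent of $n$ and $\varepsilon$, with the following property. If $n\in\N_\varepsilon$ and $n\geq C\varepsilon^{-2g}$, then $\deg q_n=n$, and
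\begin{equation}
\label{SA1}
\left\{
\begin{aligned}
q_n&=(1+\upsilon_{n1})\gamma_nS_n\Phi^n+\upsilon_{n2}\gamma_n^*S_{n-1}\Phi^{n-1},\\
R_n&=(1+\upsilon_{n1})\gamma_n\frac{hS_n^*}{\Phi^n}+\upsilon_{n2}\gamma_n^*\frac{hS_{n-1}^*}{\Phi^{n-1}}
\end{aligned}
\right.
\end{equation}
on $Z_0$, while on $Z_1$
\begin{equation}
\label{SA2}
\left\{
\begin{aligned}
q_n&=(1+\upsilon_{n1})\gamma_n\big((S_n\Phi^n)^++(S_n\Phi^n)^-\big)\\
&\qquad+\upsilon_{n2}\gamma_n^*\big((S_{n-1}\Phi^{n-1})^++(S_{n-1}\Phi^{n-1})^-\big),\\
R_n^\pm&=(1+\upsilon_{n1})\gamma_n\left(\frac{hS_n^*}{\Phi^n}\right)^\pm+\upsilon_{n2}\gamma_n^*\left(\frac{hS_{n-1}^*}{\Phi^{n-1}}\right)^\pm.
\end{aligned}
\right.
\end{equation}
The functions $\upsilon_{nj}$ are holomorphic near $Z_0\cup Z_1\cup\{\infty\}$, vanish at infinity, and satisfy $|\upsilon_{nj}|\leq C\varepsilon^{-2g}/n$ in $\overline\C$.
\end{theorem}

\begin{remark}
For fixed $\varepsilon$ this is the main theorem of \cite{AY15}, with the words ``locally uniformly'' spelled out. There, as here, the formulae are obtained for large $n\in\N_\varepsilon$ and the functions $\upsilon_{nj}$ depend on the compact sets. The dependence of the error on $\varepsilon$ is left unspecified in \cite{AY15}. The explicit bound allows $\varepsilon$ to tend to zero with $n$.
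\end{remark}

\begin{corollary}
\label{cor}
Fix $\varepsilon$, a number $\tau>0$, and a compact set $Z_0\subset D$. As $\N_\varepsilon\ni n\to\infty$,
\[
\widehat\rho-[n/n]_{\widehat\rho}=\big(1+\mathcal O(1/n)\big)\frac{S_n^*}{S_n}\frac h{\Phi^{2n}}
\]
uniformly at the points of $Z_0$ whose spherical distance from every $\pi(\tr_{n,j})$ is at least $\tau$.
\end{corollary}

\section{Szeg\H{o} Functions}
\label{s:szego}

This section proves Proposition~\ref{prop:Sn}. Uniqueness is immediate: the quotient of two solutions with the same divisor is bounded and has no jump on $L$, so it is constant.

\subsection{Existence}

The function
\[
\Lambda(z):=\frac{w(z)}{2\pi i}\int_\Delta\frac{\ell(t)}{w^+(t)}\frac{dt}{t-z},\qquad z\in\C\setminus\Delta,
\]
satisfies $\Lambda^++\Lambda^-=\ell$ on the arcs. We claim that
\begin{equation}
\label{Lambda}
\re\Lambda(z)=\tfrac12\kappa_e\log|z-e|+\mathcal O(1)\quad\text{as}\quad z\to e\in E.
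\end{equation}
The contour cuts a small disk about $e$ into $d_e$ sectors. Choose a branch of $\frac12\kappa_e\log(z-e)$ in each. On the $j$-th arc, $\ell$ differs from the sum of the two traces of these branches by a function $\ell_j$ holomorphic at $e$. Since $d_e$ is odd, the cyclic system $\phi_j+\phi_{j+1}=\ell_j$ has a solution holomorphic at $e$. Adding $\phi_j$ to the branch in the $j$-th sector gives a function $\Lambda_e$ with $\Lambda_e^++\Lambda_e^-=\ell$. Then $(\Lambda-\Lambda_e)/w$ has no jump and is $o(|z-e|^{-1})$ by \eqref{cauchy}. It is therefore holomorphic at $e$, which proves \eqref{Lambda}.

Next we compensate for the growth of $\Lambda$ at infinity (this step is void if $g=0$). Fix distinct points $z_1,\ldots,z_g\in\C\setminus\Delta$. The map
\[
(z_1',\ldots,z_g')\mapsto\bigg(\sum_{j=1}^g\int_{z_j}^{z_j'}\frac{t^m\,dt}{w(t)}\bigg)_{m=0}^{g-1}
\]
has a non-zero Jacobian of Vandermonde type at $(z_1,\ldots,z_g)$, so it covers a neighborhood of the origin. Hence, for a large integer $N$, there is a chain $\Gamma=N\sum[z_j,z_j']$ of short segments in $\C\setminus\Delta$ such that
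\begin{equation}
\label{moments}
\int_\Gamma\frac{t^m\,dt}{w(t)}=\frac1{\pi i}\int_\Delta\frac{\ell(t)t^m\,dt}{w^+(t)}=\frac1{2\pi i}\oint_L(\ell\circ\pi)\frac{t^m\,dt}{w},\qquad 0\leq m<g.
\end{equation}
Define
\[
F(z^{(k)}):=\exp\left\{\frac12\int_\Gamma\frac{dt}{t-z}+(-1)^k\left(\frac{w(z)}2\int_\Gamma\frac{dt}{w(t)(t-z)}-\Lambda(z)\right)\right\}.
\]
Expanding $1/(t-z)$ in powers of $1/z$ and using \eqref{moments}, we see that the exponent is bounded at infinity. Near $\Gamma$, up to a holomorphic term, it equals $N\sum\log\frac{z-z_j'}{z-z_j}$ for $k=0$ and zero for $k=1$. Together with $\Lambda^++\Lambda^-=\ell$ and \eqref{Lambda}, this shows that $F$ solves \eqref{bvp} and has divisor
\[
\mathcal E:=N\sum\big((z_j')^{(0)}-z_j^{(0)}\big).
\]

The differentials $t^mdt/w$, $0\leq m<g$, span the holomorphic differentials on $\RS$. Thus \eqref{moments} says that $\vec\Omega(\mathcal E)\equiv\vec c_\rho$. By \eqref{jip}, the divisor $\DD_n-\BB-n\infty^{(0)}+n\infty^{(1)}-\mathcal E$ has degree zero and zero Abel image. By Abel's theorem \cite[Sec.~III.6]{FK} it is the divisor of a rational function $f_n$ on $\RS$, and we take $\Psi_n:=Ff_n$.

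\subsection{The Two-sided Estimate}

For $n=0$, estimate \eqref{twosided} holds near every point by the definition of the divisor of $\Psi_0=S_0$. By compactness it holds everywhere.

A compact Riemann surface with a smooth conformal metric has a Green function $\mathcal G(\z,\tr)$; see, e.g., \cite[Ch.~II]{Lang}. Its Laplacian in $\z$ is $2\pi$ times the difference between the unit mass at $\tr$ and the normalized area, and $\mathcal G(\z,\tr)-\log\dist(\z,\tr)$ is bounded on $\RS\times\RS$. The function
\[
\log|S_n/S_0|=\log|f_n/f_0|-n\log|\Phi|
\]
is harmonic on $\RS$ apart from the logarithmic singularities given by $\DD_n-\DD_0$. It therefore differs from $\sum_j\big(\mathcal G(\cdot,\tr_{n,j})-\mathcal G(\cdot,\tr_{0,j})\big)$ by a function harmonic on all of $\RS$, that is, by a constant $\log c_n$. Hence $|S_n/S_0|\asymp c_n\Pi(\cdot,\DD_n)/\Pi(\cdot,\DD_0)$ uniformly in $n$, and \eqref{twosided} follows. \qed

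\section{Local Analysis}
\label{s:local}

\subsection{Two Kinds of Pairs}

Let $U\subset\C$ be open. We consider pairs of functions holomorphic in $U\setminus\Delta$ with continuous traces on the arcs. We call $(q,R)$ a \emph{Cauchy pair} in $U$ if $q$ extends holomorphically to $U$ and
\begin{equation}
\label{Cpair}
R^+-R^-=\rho q,\qquad R=o\big(|z-e|^{-1}\big)\quad\text{at each } e\in E\cap U.
\end{equation}
We call $(\psi,r)$ a \emph{Szeg\H{o} pair} in $U$ if
\begin{equation}
\label{Sjump}
r^\pm=\pm\rho\,\psi^\mp
\end{equation}
on the arcs and if, at each $e\in E\cap U$,
\begin{equation}
\label{Sends}
\psi=\mathcal O\big(|z-e|^{-\alpha_e/2-1/4}\big),\qquad r=\mathcal O\big(|z-e|^{\alpha_e/2-1/4}\big).
\end{equation}

By \eqref{linsys} and \eqref{cauchy}, $(q_n,R_n)$ is a Cauchy pair in $\C$. By Proposition~\ref{prop:Sn}, $(\Psi_n,h\Psi_n^*)$ is a Szeg\H{o} pair in $\C$. Indeed, in terms of traces on $\Delta$, condition \eqref{bvp} reads $(\Psi_n^*)^\pm=(\rho/h^+)\Psi_n^\mp$, which is \eqref{Sjump}. The poles of $\Psi_n^*$ are cancelled by the zeros of $h$. The bounds \eqref{Sends} follow because $\kappa_e=\alpha_e+1/2$ at univalent ends, while trivalent ends have $\kappa_e=-1/2$ and occur once in $\BB$.

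For arbitrary pairs put
\[
[(a,b),(a',b')]:=ab'-ba',\qquad \|(a,b)\|:=|a||\Phi|^{-n}+|b||\Phi|^n.
\]
Both are functions of $z$, and $|[y,y']|\leq\|y\|\,\|y'\|$.

\begin{lemma}
\label{lem:bracket}
If $y,y'$ are two Cauchy pairs, or two Szeg\H{o} pairs, in $U$, then $[y,y']$ is holomorphic in $U$.
\end{lemma}
\begin{proof}
For Cauchy pairs the jump of $qR'-Rq'$ is $q\rho q'-\rho qq'=0$. For Szeg\H{o} pairs both traces of $\psi r'-r\psi'$ equal $\rho\big(\psi^+(\psi')^--\psi^-(\psi')^+\big)$. In both cases $[y,y']=o(|z-e|^{-1})$, so the singularities at the ends are removable.
\end{proof}

Our aim is to approximate a Szeg\H{o} pair by a Cauchy pair on each set of a fixed open cover of the sphere.

\subsection{The Cover}

Near $e\in E$ set $G(z):=\int_e^zh\,dt$, with the path in $D$, so that $\re G=g_\Delta$. The function $G^2$ is holomorphic at $e$ with a zero of order $d_e$. Thus $G^2=\zeta_e^{d_e}$ for a conformal coordinate $\zeta_e$ at $e$, and $\Delta$ is given locally by $\zeta_e^{d_e}\leq0$. For small $\delta>0$ let
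\[
U_e:=\{|\zeta_e|<2\delta\},\qquad X:=\overline\C\setminus\bigcup_{e\in E}\{|\zeta_e|\leq\delta\}.
\]
We take $\delta$ so small that $Z_0\cup Z_1\subset X$, the closures of the $U_e$ are disjoint, and on each arc at $e$ the function $\rho(z)(z-e)^{-\alpha_e}$ extends holomorphically and without zeros to the closure of $U_e$.

The set $U_e\setminus\Delta$ consists of $d_e$ sectors. The function $G$ maps each of them conformally onto a right half-disk, and $G^+=-G^-$ on the arcs. The \emph{bisector} $\{G>0\}$ divides a sector into two halves, each adjacent to one side of one arc.

We complete the cover with the sets
\[
U_0:=X\cap\{g_\Delta>\eta\},\qquad U_1:=X\cap\{g_\Delta<2\eta\}.
\]
Here $\eta>0$ is so small that $Z_0\subset U_0$ and that the closure of $U_1$ lies in disjoint thin neighborhoods of the arcs $\Delta_k\cap\overline X$, which miss the bisectors and to which $\rho$ extends holomorphically and without zeros. From now on, $C$ denotes constants that depend only on $\Delta$, $\rho$, and this cover.

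\subsection{Analysis Along the Arcs}

On the $\pm$ side of an arc put $\beta:=\pm1/\rho$. By analytic continuation this defines $\beta$ in $U_1\setminus\Delta$ and in all the half-sectors. Let
\[
T(\psi,r):=(\psi+\beta r,\,r).
\]
The map $T$ preserves $[\cdot,\cdot]$. If $(\psi,r)$ satisfies \eqref{Sjump}, then
\begin{equation}
\label{Tjump}
(\psi+\beta r)^\pm=\psi^++\psi^-,\qquad r^+-r^-=\rho(\psi^++\psi^-).
\end{equation}
Hence $T$ turns Szeg\H{o} pairs in $U_1$ into Cauchy pairs in $U_1$. Moreover, at the points of $X$ where $\beta$ is defined,
\begin{equation}
\label{Tsmall}
\|Ts-s\|\leq C|\Phi|^{-2n}\|s\|\leq C\|s\|.
\end{equation}

\subsection{Analysis Near the Ends}

In $U_e$ the first entry of $Ts$ may jump across the bisectors. We remove this jump with the normalized modified Bessel functions
\[
\KK_\nu(x):=\sqrt{2x/\pi}\,\ee^xK_\nu(x),\qquad \II_\nu(x):=\sqrt{2\pi x}\,\ee^{-x}I_\nu(x),
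\]
where $\nu>-1$ and all branches are principal. We need three classical facts \cite[(10.40.2), (10.34.2), Sec.~10.30]{NIST}. First, uniformly in $|\arg x|<\pi$,
\begin{equation}
\label{Kinf}
\KK_\nu(x)=1+\mathcal O(1/x)\quad\text{as}\quad x\to\infty.
\end{equation}
Second, $K_\nu(x\ee^{\pm\pi i})=\ee^{\mp\pi i\nu}K_\nu(x)\mp\pi iI_\nu(x)$, which means that
\begin{equation}
\label{Kconn}
\KK_\nu(-x)=\II_\nu(x)\pm i\ee^{\mp\pi i\nu}\ee^{-2x}\KK_\nu(x)\quad\text{for}\quad\pm\im x<0.
\end{equation}
Third, as $x\to0$,
\begin{equation}
\label{Kzero}
\II_\nu(x)=\mathcal O\big(|x|^{1/2+\nu}\big),\qquad \KK_\nu(x)=\mathcal O\big(|x|^{1/2-|\nu|}\log(1/|x|)\big).
\end{equation}

\begin{lemma}
\label{lem:ends}
Let $e\in E$ and $n\geq1$. For every Szeg\H{o} pair $s$ in $U_e$ there is a Cauchy pair $s_e$ in $U_e$ such that
\begin{equation}
\label{match}
\|s_e-Ts\|\leq\frac Cn\|s\|
\end{equation}
at all points of $U_e\cap X$ off $\Delta$ and the bisectors.
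\end{lemma}

\begin{proof}
Reversing an arc and changing the sign of $\rho$ on it affects neither $\beta$ nor the two kinds of pairs. So we may assume that the arcs leave $e$. Write $\alpha:=\alpha_e$ and $x:=nG(z)$; then $|\ee^x|=|\Phi|^n$ and $x^+=-x^-$.

In a given sector, let $\rho_1$ and $\rho_2$ be the continuations of $\rho$ from the edges $\arg x=-\pi/2$ and $\arg x=\pi/2$, respectively. The sector lies on the $+$ side of the first edge and on the $-$ side of the second. Thus
\[
\beta=1/\rho_1\quad\text{for}\quad\im x<0,\qquad \beta=-1/\rho_2\quad\text{for}\quad\im x>0.
\]
If $d_e=1$, then $\rho_1=\ee^{2\pi i\alpha}\rho_2$. If $d_e=3$, then $\rho_1+\rho_2+\rho_3=0$, where $\rho_3$ comes from the remaining arc. We admit two values of $\nu$ and define $\lambda$ in each sector by
\[
\begin{array}{lll}
\nu\in\{\alpha,\alpha+1\},&\quad\lambda:=-i\ee^{-\pi i\nu}\rho_1=-i\ee^{\pi i\nu}\rho_2,&\quad\text{if } d_e=1,\smallskip\\
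\nu\in\{1/3,2/3\},&\quad\lambda:=2i\cos(\pi\nu)\,\rho_1\rho_2/\rho_3,&\quad\text{if } d_e=3.
\end{array}
\]
In both cases the two values of $\nu$ give opposite functions $\lambda$, and
\begin{equation}
\label{lambda}
\lambda^+\lambda^-=-\rho^2,\qquad|\lambda|\asymp|z-e|^\alpha,\qquad\frac\lambda{\rho_1}+\frac\lambda{\rho_2}=-2i\cos\pi\nu.
\end{equation}

\emph{Step 1: splitting.} Consider the involutions
\[
J_\nu(\psi,r):=\big(\ee^{2x}r/\lambda,\;\ee^{-2x}\lambda\psi\big).
\]
They map Szeg\H{o} pairs to Szeg\H{o} pairs. Indeed, \eqref{Sends} is preserved by the second relation in \eqref{lambda}, and \eqref{Sjump} by the first:
\[
\pm\rho\,\big(\ee^{2x}r/\lambda\big)^\mp=-\rho^2\ee^{-2x^\pm}\psi^\pm/\lambda^\mp=\big(\ee^{-2x}\lambda\psi\big)^\pm.
\]
Also $\|J_\nu s\|\leq C\|s\|$ in $U_e\cap X$. The two maps $J_\nu$ are negatives of each other, so $s$ is the sum of the two pairs $\frac12(s+J_\nu s)$, each fixed by its own $J_\nu$. By linearity we may therefore assume that $s=(\psi,r)$ is fixed by one of the $J_\nu$, that is,
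\begin{equation}
\label{pure}
r=\ee^{-2x}\lambda\psi.
\end{equation}

\emph{Step 2: correction.} With this value of $\nu$, put
\[
s_e=(q,R):=T\big(\KK_\nu(-x)\psi,\;\KK_\nu(x)r\big).
\]
In $U_e\cap X$ we have $|x|\geq n/C$, so \eqref{match} follows from \eqref{Kinf} and \eqref{Tsmall}. Since $x^+=-x^-$, the pair to which $T$ is applied still satisfies \eqref{Sjump}. By \eqref{Tjump}, $q$ is continuous across the arcs and $R^+-R^-=\rho q$.

The function $R=\KK_\nu(x)r$ is holomorphic in each whole sector. For $q$, formulae \eqref{Kconn} and \eqref{pure} give
\[
q=\psi\big(\II_\nu(x)+\theta\,\ee^{-2x}\KK_\nu(x)\big),\qquad
\theta=\begin{cases}\phantom{-}i\ee^{-\pi i\nu}+\lambda/\rho_1,&\im x<0,\\-i\ee^{\pi i\nu}-\lambda/\rho_2,&\im x>0.\end{cases}
\]
The two expressions for $\theta$ are the same function by the third relation in \eqref{lambda}. Hence $q$ is holomorphic in $U_e\setminus\{e\}$.

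\emph{Step 3: behavior at $e$.} We use \eqref{Sends}, \eqref{Kzero}, and $|x|\asymp|z-e|^{d_e/2}$, with $n$ fixed. If $d_e=3$, both $q$ and $R$ are $\mathcal O\big(|z-e|^{-1/2}\log(1/|z-e|)\big)$. If $d_e=1$, then $\theta=0$, so that
\[
q=\mathcal O\big(|z-e|^{(\nu-\alpha)/2}\big),\qquad R=\mathcal O\big(|z-e|^{(\alpha-|\nu|)/2}\log(1/|z-e|)\big).
\]
The first exponent is non-negative and the second is $\min\{\alpha,0\}$ or $-1/2$. In every case $q$ and $R$ are $o(|z-e|^{-1})$. Thus $q$ is holomorphic at $e$ and $s_e$ is a Cauchy pair.
\end{proof}

\section{Asymptotics of Nuttall-Stahl Polynomials}
\label{s:proof}

In this section the indices $j,k$ run over $\{0,1\}\cup E$. We begin with an approximate form of Liouville's theorem.

\begin{lemma}
\label{lem:glue}
Let $u_j$ be holomorphic in $U_j$, and suppose that $|u_j-u_k|\leq\omega$ in every intersection $U_j\cap U_k$. Then $|u_j-u_0(\infty)|\leq C\omega$ in $U_j$.
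\end{lemma}
\begin{proof}
Fix a smooth partition of unity $\{\chi_k\}$ on $\overline\C$ subordinate to the cover, and set $u:=\sum\chi_ku_k$. In $U_j$ we have
\[
u-u_j=\sum_k(u_k-u_j)\chi_k,\qquad\bar\partial u=\sum_k(u_k-u_j)\bar\partial\chi_k.
\]
Thus $|u-u_j|\leq\omega$ and $|\bar\partial u|\leq C\omega$. Outside a fixed disk, $u=u_0$ and $\bar\partial u=0$. The Cauchy-Pompeiu formula
\[
u(z)-u_0(\infty)=\frac1\pi\iint\frac{\bar\partial u(t)}{z-t}\,d\mathrm{Area}(t)
\]
now gives $|u-u_0(\infty)|\leq C\omega$ everywhere.
\end{proof}

\subsection{Proof of Theorem~\ref{thm}}

Let $n\in\N_\varepsilon$ and $A:=\varepsilon^{-g}$. Consider the Cauchy pair $y:=\cp(\Delta)^{-n}(q_n,R_n)$ and the Szeg\H{o} pairs
\[
s^1:=\frac{(\Psi_n,\,h\Psi_n^*)}{S_n(\infty)},\qquad s^2:=\cp(\Delta)\frac{(\Psi_{n-1},\,h\Psi_{n-1}^*)}{S_{n-1}^*(\infty)}.
\]
Let $a\in\{0,1\}$ be the coefficient of $z^n$ in $q_n$. From \eqref{linsys} and the expansions of $h$ and $\Phi$ at infinity we get
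\begin{equation}
\label{atinfty}
[s^1,s^2](\infty)=1,\qquad[y,s^2](\infty)=a,\qquad[s^1,y](\infty)=0,
\end{equation}
and also that
\[
M:=\sup_{X\setminus\Delta}\|y\|
\]
is finite. Clearly $M>0$. By Lemma~\ref{lem:bracket} and Liouville's theorem, $[s^1,s^2]\equiv1$.

For $z\in X\setminus\Delta$ we have $\sigma\asymp1$ on both sheets, $\Pi(z^{(0)},\BB)\asymp1$, and $\Pi(z^{(1)},\BB)\asymp|h\Phi|(z)$. So \eqref{twosided} gives $|S_m|+|h\Phi S_m^*|\leq Cc_m$ there, for every $m$. Since $n\in\N_\varepsilon$, it also gives $c_n\leq CA|S_n(\infty)|$ and $c_{n-1}\leq CA|S_{n-1}^*(\infty)|$. As $|\Phi|\geq1$, we conclude that
\begin{equation}
\label{sbound}
\|s^1\|+\|s^2\|\leq CA\quad\text{in}\quad X\setminus\Delta.
\end{equation}

For $m=1,2$ put $s_0^m:=s^m$ in $U_0$ and $s_1^m:=Ts^m$ in $U_1$, and let $s_e^m$ be the pair in $U_e$ provided by Lemma~\ref{lem:ends}. By Lemma~\ref{lem:bracket} and \eqref{atinfty}, the functions
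\[
u_j:=[y,s_j^2],\qquad v_j:=[s_j^1,y]
\]
are holomorphic in $U_j$. The intersection of two different sets of the cover lies in $X$, and $|\Phi|>\ee^\eta$ in $U_0$. Therefore \eqref{Tsmall}, \eqref{match}, and \eqref{sbound} yield $\|s_j^m-s_k^m\|\leq CA/n$ in $U_j\cap U_k$, off $\Delta$ and the bisectors. By continuity, $|u_j-u_k|$ and $|v_j-v_k|$ are at most $CAM/n$ in all of $U_j\cap U_k$. Lemma~\ref{lem:glue} and \eqref{atinfty} now show that
\begin{equation}
\label{uv}
|u_j-a|+|v_j|\leq CAM/n\quad\text{in}\quad U_j.
\end{equation}

For $j\in\{0,1\}$ we have $[s_j^1,s_j^2]=1$, so Cramer's rule gives
\begin{equation}
\label{cramer}
y=u_js_j^1+v_js_j^2\quad\text{in}\quad U_j\setminus\Delta.
\end{equation}
Since $U_0\cup U_1=X$, it follows from \eqref{Tsmall} and \eqref{sbound}--\eqref{cramer} that
\[
M\leq C_1Aa+C_1A^2M/n
\]
with $C_1$ independent of $n$ and $\varepsilon$. If $n\geq2C_1A^2$, we obtain $0<M\leq2C_1Aa$. Hence $a=1$, that is, $\deg q_n=n$, and \eqref{uv} becomes
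\[
|u_j-1|+|v_j|\leq C\varepsilon^{-2g}/n.
\]

Define $(1+\upsilon_{n1},\upsilon_{n2})$ to be $(u_0,v_0)$ in $U_0$, $(u_1,v_1)$ in $X\setminus U_0$, and $(1,0)$ elsewhere. These functions have the stated properties. After multiplication by $\cp(\Delta)^n$, identity \eqref{cramer} with $j=0$ is \eqref{SA1}. By \eqref{Tjump}, its traces on $Z_1$ for $j=1$ are \eqref{SA2}. \qed

\subsection{Proof of Corollary~\ref{cor}}

Put $Q:=\gamma_n^*S_{n-1}/(\gamma_nS_n)$. Dividing the two lines of \eqref{SA1}, we get
\[
\widehat\rho-[n/n]_{\widehat\rho}=\frac{R_n}{q_n}=\frac{S_n^*}{S_n}\frac h{\Phi^{2n}}\cdot\frac{1+\upsilon_{n1}+\upsilon_{n2}\Phi Q^*}{1+\upsilon_{n1}+\upsilon_{n2}Q/\Phi}.
\]
By \eqref{twosided}, $|Q|+|Q^*|\leq C(\varepsilon\tau)^{-g}$ at the points under consideration. The function $\upsilon_{n2}$ is holomorphic and $\mathcal O(1/n)$ in $U_0$ and vanishes at infinity, so $\upsilon_{n2}\Phi=\mathcal O(1/n)$ by the Schwarz lemma. The last fraction is therefore $1+\mathcal O(1/n)$. \qed

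\end{document}
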